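\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A short proof of the Julia--Wolff--Carath\'eodory theorem]{A short proof of the Julia--Wolff--Carath\'eodory theorem in convex finite type domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arosio and Fiacchi extended Rudin's Julia--Wolff--Carath\'eodory theorem from the ball to holomorphic maps between convex domains of finite type. We give a short proof of their theorem, including its local form and the formula for the limit of the normal derivative in terms of the pluricomplex Poisson kernel. The proof rests on an elementary bound for the size of complex affine discs near a boundary point. This bound makes the rescalings of the map a normal family, and the asymptotics of the Jacobian matrix are read off from the limit maps. Gromov hyperbolicity, localization theorems and Lindel\"of principles in several variables are not used.
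\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f$ be a holomorphic self-map of the unit disc, and suppose that the quotient $(1-|f(z)|)/(1-|z|)$ has a finite lower limit $\lambda$ at a boundary point $\xi$. The theorem of Julia, Wolff and Carath\'eodory asserts that $f$ has a non-tangential limit $\eta$ of modulus one at $\xi$, and that $f'$ has non-tangential limit $\lambda\eta\bar\xi$.

Rudin \cite{Rudin} found the analogue for maps between balls. There the entries of the Jacobian matrix have different orders of magnitude, and non-tangential approach splits into two notions. The suitably normalized entries are bounded on Kor\'anyi's regions, or {\sl $K$-regions}, whereas limits are taken along the smaller class of restricted, or {\sl $K'$-convergent}, sequences. Abate \cite{AbLind} recast these notions in terms of the Kobayashi distance and proved the theorem for strongly convex domains with $C^3$ boundary. In his formulation the {\sl dilation} $\lambda_{\xi,p,p'}$ of a map $f\colon D\to D'$ at $\xi\in\partial D$, with base-points $p\in D$ and $p'\in D'$, is given by
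\[
\log\lambda_{\xi,p,p'}=\liminf_{z\to\xi}\,[k_D(p,z)-k_{D'}(p',f(z))].
\]
Abate and Tauraso \cite{AbTau} then treated bounded functions on convex domains of finite type, under additional hypotheses.

The general finite type theorem is due to Arosio and Fiacchi \cite[Theorem 1.3]{AF}. In its statement $\delta_D$ is the distance to $\partial D$, and $\Omega^D_\xi$ is the pluricomplex Poisson kernel (Section \ref{sec:poisson}). Multitype bases are recalled in Section \ref{sec:multitype}, and the symbols $O_K$ and $o_{K'}$ in Section \ref{sec:K}.

\begin{theorem}[Arosio--Fiacchi]\label{main}
Let $f\colon D\to D'$ be a holomorphic map between bounded convex domains of finite type $D\subset\C^d$ and $D'\subset\C^q$, with finite dilation at $\xi\in\partial D$. Then $f$ has a $K$-limit $\eta\in\partial D'$ at $\xi$. If $(v_j)_{j=0}^{d-1}$ and $(u_i)_{i=0}^{q-1}$ are multitype bases at $\xi$ and $\eta$, with multitypes $(m_j)$ and $(n_i)$, then for all $i,j$
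\begin{equation}\label{OK}
\langle df_z(v_j),u_i\rangle=O_K\Bigl(\delta_D(z)^{\frac1{n_i}-\frac1{m_j}}\Bigr).
\end{equation}
Furthermore:
\begin{itemize}
\item[(i)] $\langle df_z(v_0),u_0\rangle$ has $K'$-limit $\alpha:=\lambda_{\xi,p,p'}\,\Omega^D_\xi(p)/\Omega^{D'}_\eta(p')\in(0,+\infty)$;
\item[(ii)] $\langle df_z(v_j),u_0\rangle=o_{K'}\bigl(\delta_D(z)^{1-1/m_j}\bigr)$ for $1\le j\le d-1$;
\item[(iii)] $\langle df_z(v_0),u_i\rangle=o_{K'}\bigl(\delta_D(z)^{1/n_i-1}\bigr)$ for $1\le i\le q-1$;
\item[(iv)] if $d=q$, then $\det df_z=O_K\bigl(\delta_D(z)^{\sum_j(1/n_j-1/m_j)}\bigr)$.
\end{itemize}
\end{theorem}

The purpose of this paper is to give a short proof of Theorem \ref{main} and of its local version \cite[Theorem 12.1]{AF}, in which the domains may be unbounded (Theorem \ref{local}). We keep the intrinsic definitions of \cite{AF}, and we prove along the way that they are well posed.

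The proof in \cite{AF} uses Zimmer's theorem that the domains are Gromov hyperbolic \cite{Zim}, a localization theorem for the Kobayashi distance \cite{BNT}, and the convergence of the Kobayashi metrics of rescaled domains. It then develops a Lindel\"of principle and handles the entries of the Jacobian matrix in turn, by means of left inverses of complex geodesics, Rudin's theorem and a computation on egg domains. None of this is needed here. Beyond textbook analysis, we use only the completeness of the Kobayashi distance and the existence of complex geodesics in convex domains, together with the one-variable theorem.

Our main tool is a lower bound for the Kobayashi--Royden metric. In multitype coordinates centered at $\xi$ it reads
\begin{equation}\label{keyintro}
|X_j|\le C\,|\Re z_0|^{1/m_j}\,\kappa_D(z,X),
\end{equation}
and it follows from convexity and a finite difference argument. What matters is that \eqref{keyintro} holds at {\sl every} point of $D$ near $\xi$, and not only in an approach region. It can therefore be integrated along curves whose position is not known in advance, and this replaces the arguments based on Gromov hyperbolicity. We then rescale the map $f$ itself. Every limit map $F$ satisfies $F(\zeta,0)=(\alpha\zeta,0)$, which gives (i) and (iii). The transversal derivatives of $F_0$ along this half-plane tend to zero at its boundary, so they vanish, which gives (ii).

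Several ideas come from earlier work. The scaling method goes back to Pinchuk \cite{Pin}, and our weights are those of Yu \cite{Yu} and Gaussier \cite{Gauss}. The plan of rescaling complex geodesics to a slice of a model domain, in order to construct horofunctions, is due to Arosio, Fiacchi, Gontard and Guerini \cite{AFGG}. Most of the intermediate statements in Sections \ref{sec:scaling}--\ref{sec:julia} have counterparts in \cite{AF}, so our contribution lies in the proofs. Estimate \eqref{keyintro} is related to McNeal's polydiscs \cite{McN} and to the estimates of \cite{Lee,NPZ}. Its isotropic companion in Proposition \ref{metric} is well known (see \cite[Proposition 9.1]{Zim}), and integrating the latter along geodesics is an idea of Mercer \cite{Mercer}.

\section{Preliminaries}

Our conventions are as follows.
\begin{itemize}
\item The canonical basis of $\C^d$ is $(e_j)_{j=0}^{d-1}$. Subscripts on points and maps denote components, and sequences are indexed by $\nu$. We write $\hat z=(z_1,\dots,z_{d-1})$.
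\item $\D$ is the unit disc, $\H=\{\Re\zeta<0\}$, and $\mathscr C(\zeta)=(\zeta-1)/(\zeta+1)$ maps $\D$ onto $\H$.
\item The Kobayashi distance $k_D$ and the Kobayashi--Royden metric $\kappa_D$ are normalized by $\kappa_\D(0,1)=2$. Thus $\kappa_\H(\zeta,1)=1/|\Re\zeta|$ and $k_\H(-s,-t)=|\log(s/t)|$ for $s,t>0$. The functions $\log|\zeta|$ and $\log|\Re\zeta|$ are $1$-Lipschitz for $k_\H$.
\item The letters $C$ and $c$ denote positive constants whose value may change from line to line.
\end{itemize}

\begin{definition}
A convex domain $D\subset\C^d$ is {\sl $\C$-proper} if it contains no complex affine line. A {\sl complex geodesic} is a holomorphic map $\varphi\colon\H\to D$ which is an isometry for $k_\H$ and $k_D$. It has {\sl endpoint} $\xi\in\partial D$ if $\varphi(-s)\to\xi$ as $s\to0^+$. The usual parametrization by the disc is $\varphi\circ\mathscr C$.
\end{definition}

We shall use two classical theorems. The first is due to Barth \cite{Barth} and Lempert \cite{Lem}; see also \cite[Chapter 11]{JP} and, for unbounded domains, \cite{BS}. For the second see \cite[Chapter 1.2]{Abook}.

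\begin{theorem}\label{lempert}
If $D$ is a $\C$-proper convex domain, then $k_D$ is a distance which induces the Euclidean topology and has compact closed balls. Any two points of $D$ lie in the image of a complex geodesic.
\end{theorem}

\begin{theorem}[Julia--Wolff--Carath\'eodory]\label{JWC}
Let $g\colon\H\to\H$ be holomorphic, with $g(-s)=O(s)$ as $s\to0^+$. Then $g(\zeta)/\zeta$ and $g'(\zeta)$ have a common non-tangential limit $\beta\in(0,+\infty)$ at $0$.
\end{theorem}

The next lemma collects three standard facts (for the last one see \cite{Graham}). Given $z\in D$, choose a nearest point $z^*\in\partial D$ and set $\ell_z(w):=\langle w-z^*,z^*-z\rangle/\delta_D(z)$.

\begin{lemma}\label{standard}
Let $D$ be a $\C$-proper convex domain.
\begin{itemize}
\item[(i)] For all $z,w\in D$ we have $\delta_D(w)\le|\ell_z(w)|\le\delta_D(z)e^{k_D(z,w)}$.
\item[(ii)] If $\partial D$ is $C^2$ near $\xi$ and $p\in D$, then $\delta_D(z)\le Ce^{-k_D(p,z)}$ for $z\in D$ near $\xi$.
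\item[(iii)] If $z\in D$ and $X\ne0$, then $\kappa_D(z,X)>0$ and $z+\D X/\kappa_D(z,X)\subset D$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The hyperplane $\{\Re\ell_z=0\}$ supports $D$. Hence $\ell_z$ maps $D$ to $\H$ and $\delta_D\le|\Re\ell_z|$. Now use that $|\ell_z(z)|=\delta_D(z)$ and that $\log|\ell_z|$ is $1$-Lipschitz.

(ii) For $z$ near $\xi$, the domain contains a ball of fixed radius $R$ tangent to $\partial D$ at $z^*$, and $z$ lies on the radius ending at $z^*$. The Kobayashi distance from $z$ to the center is at most $\log(2R/\delta_D(z))$, and the centers stay in a compact subset of $D$.

(iii) If $g\colon\D\to D$ is holomorphic, $\zeta\in\D$ and $0<s<1$, then the point
\[
g(0)+\frac{s\zeta}2\,g'(0)=\frac1{2\pi}\int_0^{2\pi}g(se^{i\theta})\bigl(1+\Re(\zeta e^{-i\theta})\bigr)\,d\theta
\]
lies in $D$ by convexity. The claim follows from the definition of $\kappa_D$.
\end{proof}

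\section{Multitype}\label{sec:multitype}

\begin{definition}[Finite type]
Let $D$ be a convex domain whose boundary is $C^L$ near $\xi\in\partial D$, where $L\ge2$, and let $r$ be a local defining function of class $C^L$. The {\sl type} $m_\xi(v)$ of a vector $v\ne0$ is the order of vanishing of $\zeta\mapsto r(\xi+\zeta v)$ at $0$. The point $\xi$ has {\sl finite type} if, for some such $L$, all these orders are at most $L$. The domain has {\sl finite type} if this holds at all boundary points with the same $L$.
\end{definition}

In particular, points of locally finite type in the sense of \cite{AF} have finite type. As Yu \cite{Yu} observed, convexity makes each set $S_m:=\{0\}\cup\{v\ne0:m_\xi(v)\ge m\}$ a complex subspace, and $S_2$ is the complex tangent space.

\begin{definition}
A {\sl multitype basis} at $\xi$ is an orthonormal basis $(v_j)_{j=0}^{d-1}$ such that $v_0$ is the outer unit normal, the types $m_j:=m_\xi(v_j)$ are non-decreasing, and each $S_m$ is spanned by the $v_j$ with $m_j\ge m$. The list $(m_j)$ is the {\sl multitype}. It satisfies $m_0=1$ and $2\le m_j\le L$ for $j\ge1$.
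\end{definition}

From now on $D\subset\C^d$ is a $\C$-proper convex domain and $\xi\in\partial D$ is a point of finite type. We work in {\sl multitype coordinates}, in which $\xi=0$ and $v_j=e_j$. Then $\Re z_0<0$ and $\delta_D(z)\le|\Re z_0|$ on $D$. In a small ball $U=\{\|z\|<2a\}$, with $2a\le1$, the domain is defined by
\[
r(z)=\Re z_0+\rho(z)<0,
\]
where $\rho\ge0$ is convex, of class $C^L$, independent of $\Re z_0$, and $\rho(0)=0$. For $z\in D$ near $0$ the point $z+|r(z)|e_0$ lies in $\partial D$, and $r$ is Lipschitz, so
\begin{equation}\label{rdelta}
\delta_D(z)\le|r(z)|\le C\delta_D(z).
\end{equation}
We have $\rho(\zeta e_0)=O(|\zeta|^2)$ and $\rho(\zeta e_j)=O(|\zeta|^{m_j})$ for $j\ge1$. By convexity $\rho(z)\le\frac1d\sum_j\rho(d\cdot z_je_j)$, so after shrinking $U$ we get
\begin{equation}\label{upper}
0\le\rho(z)\le C\Bigl(|z_0|^2+\sum_{j\ge1}|z_j|^{m_j}\Bigr),\qquad z\in U.
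\end{equation}

The next lemma is the only place where the finiteness of the type is exploited. Its first part is a sublevel set estimate of van der Corput type (cf.\ \cite{CCW}). Put $V_j:=\operatorname{span}_\C(e_0,\dots,e_j)$.

\begin{lemma}\label{discs}
If $U$ is small enough, there is $C>0$ such that the following holds for every $t>0$ and every disc $\Delta=z+\D X\subset U$.
\begin{itemize}
\item[(i)] If $|r|\le t$ on $\Delta$ and $X\in V_j$, then $\|X\|\le Ct^{1/m_j}$.
\item[(ii)] If $\Delta$ is contained in $Q_t:=\{w\in U:\Re w_0\ge-t,\ r(w)\le t\}$, then $|X_j|\le Ct^{1/m_j}$ for all $j$.
\end{itemize}
\end{lemma}

\begin{proof}
Notice first that $\|X\|\le1$, so we may assume $t\le1$ and $X\neq0$.

(i) Since $V_j\cap S_{m_j+1}=\{0\}$, every unit vector $u\in V_j$ has type at most $m_j$. So there are $1\le l\le m_j$ and $\theta\in\R$ such that the $l$-th derivative of $r$ in the real direction $e^{i\theta}u$ is non-zero at $0$. By continuity and the compactness of the unit sphere of $V_j$, we can choose $U$ and $c$ so that, for every $u$, one such derivative has modulus at least $c$ throughout $U$. Take $u=X/\|X\|$ and $g(x):=r(z+xe^{i\theta}X)$ for $|x|\le1/2$. Then $|g|\le t$ and $|g^{(l)}|\ge c\|X\|^l$. The $l$-th finite difference of $g$ with step $1/l$ has modulus at most $2^lt$, and it equals $l^{-l}g^{(l)}(x)$ for some $x$. Hence $\|X\|^{m_j}\le\|X\|^l\le Ct$.

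(ii) The set $Q_t$ is convex, and $|r|\le t$ on it because $r(w)\ge\Re w_0$. By \eqref{upper} it contains the polydisc $\{|w_l|\le ct^{1/m_l}\text{ for all }l\}$, with $c$ independent of $t$. We argue by descending induction on $j$. Write $X=Y+Z$ with $Y\in V_j$ and $Z=\sum_{l>j}X_le_l$. By the inductive hypothesis (which is empty for $j=d-1$) there is $\tau>0$, independent of $t$ and $\Delta$, such that $\tau\D Z\subset Q_t$. Therefore, for all $\zeta\in\D$,
\[
\frac{\tau}{1+\tau}(z+\zeta Y)=\frac\tau{1+\tau}(z+\zeta X)+\frac1{1+\tau}(-\tau\zeta Z)\in Q_t.
\]
Applying (i) to this disc gives $|X_j|\le\|Y\|\le Ct^{1/m_j}$.
\end{proof}

\begin{proposition}\label{metric}
There are a neighborhood $V$ of $\xi$ and $C>0$ such that, for all $z\in D\cap V$, $X\in\C^d$ and $0\le j\le d-1$,
\[
\|X\|\le C\delta_D(z)^{1/L}\kappa_D(z,X),\qquad|X_j|\le C|\Re z_0|^{1/m_j}\kappa_D(z,X).
\]
\end{proposition}

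\begin{proof}
By Lemma \ref{standard}(iii) it suffices to show that $\|X\|\le C\delta_D(z)^{1/L}$ and $|X_j|\le C|\Re z_0|^{1/m_j}$ whenever $\Delta=z+\D X\subset D$. Suppose first that $\Delta\subset U$. A negative convex function on $\Delta$ is bounded below by twice its value at the center. Thus $|r|\le2|r(z)|$ on $\Delta$, and $\Delta\subset Q_{2|\Re z_0|}$. Both bounds now follow from Lemma \ref{discs} and \eqref{rdelta}.

Choose $V$ so small that $\|z\|<a$ and $C\delta_D(z)^{1/L}<a$ on $D\cap V$. Then $\Delta\subset U$ always holds. Indeed, otherwise $\|X\|>a$, and the vector $aX/\|X\|$ would violate the first bound.
\end{proof}

\begin{corollary}\label{distance}
There are $\varepsilon,C>0$ with the following property. Let $z,w\in D$ and $k:=k_D(z,w)$. If $\|z\|<\varepsilon$ and $\delta_D(z)e^k<\varepsilon$, then
\begin{align}
\|w-z\|&\le C\bigl(\delta_D(z)e^k\bigr)^{1/L},\label{iso}\\
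|w_j-z_j|&\le C|\Re z_0|^{1/m_j}\bigl(e^{k/m_j}-1\bigr),\qquad0\le j\le d-1.\label{aniso}
\end{align}
\end{corollary}

\begin{proof}
Take a complex geodesic with $\varphi(-1)=z$ and $\varphi(-e^k)=w$, and set $\gamma(s):=\varphi(-e^s)$ for $0\le s\le k$. Then $\kappa_D(\gamma,\gamma')\le1$. We have $\delta_D(\gamma(s))\le\delta_D(z)e^s$ by Lemma \ref{standard}(i), and $|\Re\gamma_0(s)|\le|\Re z_0|e^s$ because $\varphi_0$ maps $\H$ to $\H$. As long as $\gamma$ stays in $V$, Proposition \ref{metric} gives
\[
\|\gamma'(s)\|\le C\bigl(\delta_D(z)e^s\bigr)^{1/L},\qquad|\gamma_j'(s)|\le C\bigl(|\Re z_0|e^s\bigr)^{1/m_j}.
\]
The first inequality yields $\|\gamma(s)\|\le\varepsilon+CL\varepsilon^{1/L}$, so $\gamma$ cannot leave $V$ if $\varepsilon$ is small. It remains to integrate over $[0,k]$.
\end{proof}

\section{Scaling}\label{sec:scaling}

For $t>0$ define
\[
A_tz:=(tz_0,t^{1/m_1}z_1,\dots,t^{1/m_{d-1}}z_{d-1}),\qquad r_t:=t^{-1}r\circ A_t.
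\]
On any given ball the functions $r_t$ are defined and convex for small $t$, and they are uniformly bounded by \eqref{upper}. Hence they are locally equi-Lipschitz. So every sequence $t_\nu\to0^+$ has a subsequence along which $r_t$ converges locally uniformly on $\C^d$. By \eqref{upper} the limit is $\Re z_0+H$, where $H$ is convex and
\begin{equation}\label{Hbound}
0\le H\le C\sum_{j\ge1}|z_j|^{m_j}.
\end{equation}
For fixed $\hat z$ the function $H$ is convex and bounded in $z_0$, so it depends only on $\hat z$.

\begin{definition}
A sequence $t_\nu\to0^+$ along which $r_t$ converges locally uniformly is a {\sl scaling sequence}. Its {\sl model} is the convex domain $D_H:=\{\Re z_0+H(\hat z)<0\}$, which contains $\H\times\{0\}$.
\end{definition}

The function $H$ is known to be a polynomial that does not depend on the sequence \cite{Yu,Gauss}, but we shall not use this.

\begin{lemma}\label{model}
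Let $(t_\nu)$ be a scaling sequence with model $D_H$.
\begin{itemize}
\item[(i)] If $E\subset D_H$ is compact, then for large $\nu$ the sets $A_{t_\nu}E$ lie in $D$ and have uniformly bounded $k_D$-diameter. If $x^\nu$ and $y^\nu$ converge to the same point of $D_H$, then $k_D(A_{t_\nu}x^\nu,A_{t_\nu}y^\nu)\to0$.
\item[(ii)] If $\Phi\colon\H\to\C^d$ is holomorphic and $\Re\Phi_0+H(\hat\Phi)\le0$, then for all $j$
\[
|\Phi_j'(\zeta)|\le C\,\frac{|\Re\Phi_0(\zeta)|^{1/m_j}}{|\Re\zeta|},\qquad\zeta\in\H.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $G\subset\subset D_H$ be a domain. For large $\nu$ we have $r_{t_\nu}<0$ on $G$. So $A_{t_\nu}$ maps $G$ into $D$, and $k_D(A_{t_\nu}x,A_{t_\nu}y)\le k_G(x,y)$ for $x,y\in G$. Both claims follow.

(ii) Fix $\zeta\in\H$ and $s>0$. By (i), for large $\nu$ the map $A_{t_\nu}(\Phi-se_0)$ sends the disc of center $\zeta$ and radius $|\Re\zeta|/2$ into $D\cap V$. Proposition \ref{metric} gives
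\[
t_\nu^{1/m_j}|\Phi_j'(\zeta)|\le C\,t_\nu^{1/m_j}\bigl(|\Re\Phi_0(\zeta)|+s\bigr)^{1/m_j}\frac4{|\Re\zeta|}.
\]
Cancel $t_\nu^{1/m_j}$ and let $s\to0$.
\end{proof}

\begin{definition}
A holomorphic map $\psi\colon\H\to D$ is {\sl regular at $\xi$} if $\psi(-s)\to\xi$ and $\psi_0(-s)=O(s)$ as $s\to0^+$. In this case Theorem \ref{JWC} applies to $\psi_0$, and we denote by $\psi_N'(0)>0$ the non-tangential limit of $\psi_0'$ at $0$.
\end{definition}

The next result corresponds to \cite[Lemma 5.13]{AFGG} and \cite[Proposition 6.6]{AF}.

\begin{proposition}\label{slice}
Let $\psi$ be regular at $\xi$ and let $\beta:=\psi_N'(0)$. Then, as $t\to0^+$,
\[
\Psi^t(\zeta):=A_t^{-1}\psi(t\zeta)\longrightarrow(\beta\zeta,0)
\]
locally uniformly on $\H$. Consequently $k_D(\psi(-t),-\beta te_0)\to0$.
\end{proposition}

\begin{proof}
By Theorem \ref{JWC}, $\Psi^t_0(\zeta)\to\beta\zeta$. Apply \eqref{aniso} to $z=\psi(-s)$ and $w=\psi(t\zeta)$, and let $s\to0^+$. We have $z\to0$, $\delta_D(z)\le|\Re z_0|\sim\beta s$ and $k_D(z,w)\le k_\H(-s,t\zeta)$, while $se^{k_\H(-s,t\zeta)}\to t|\zeta|^2/|\Re\zeta|$. We obtain
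\begin{equation}\label{normal}
|\Psi^t_j(\zeta)|\le C\Bigl(\frac{\beta|\zeta|^2}{|\Re\zeta|}\Bigr)^{1/m_j}\qquad\text{whenever }\ \frac{t\beta|\zeta|^2}{|\Re\zeta|}<\varepsilon.
\end{equation}
By Montel's theorem it is now enough to prove that, if $\Psi^t$ converges to $(\beta\zeta,\Theta(\zeta))$ along a scaling sequence, then $\Theta=(\Theta_1,\dots,\Theta_{d-1})$ vanishes.

Passing to the limit in $r_t(\Psi^t(\zeta))<0$ gives
\begin{equation}\label{Htheta}
H(\Theta(\zeta))\le\beta|\Re\zeta|.
\end{equation}
Hence $|\Theta_j'(\zeta)|\le C|\Re\zeta|^{1/m_j-1}$ by Lemma \ref{model}(ii). Also $|\Theta_j(-R)|\le CR^{1/m_j}$ for $R>0$ by \eqref{normal}. We integrate along the arc $\{|\zeta|=R\}\cap\H$. Since $(\cos\theta)^{1/m_j-1}$ is integrable on $(0,\pi/2)$, this gives
\begin{equation}\label{growth}
|\Theta_j(\zeta)|\le C|\zeta|^{1/m_j},\qquad\zeta\in\H.
\end{equation}

Let $\Lambda\le H$ be a real affine function. The harmonic function $\Lambda\circ\Theta$ has upper limit at most $0$ on the imaginary axis by \eqref{Htheta}. It is $O(|\zeta|^{1/2})$ at infinity by \eqref{growth}, since $m_j\ge2$ for $j\ge1$. By the Phragm\'en--Lindel\"of theorem, $\Lambda\circ\Theta\le0$. As $H$ is the supremum of its affine minorants, we get $H\circ\Theta\le0$. So Lemma \ref{model}(ii) applies to the map $(0,\Theta)$ and shows that $\Theta$ is constant. By \eqref{growth} the constant is $0$.

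The last assertion follows from Lemma \ref{model}(i), since $\Psi^t(-1)\to-\beta e_0$ and every sequence $t_\nu\to0^+$ contains a scaling sequence.
\end{proof}

\section{Complex geodesics and the pluricomplex Poisson kernel}\label{sec:poisson}

We begin with a criterion for regularity.

\begin{lemma}\label{criterion}
Let $\psi^\nu\colon\H\to D$ be holomorphic maps converging locally uniformly to $\psi\colon\H\to D$, let $s_\nu\to0^+$, and let $p\in D$. Suppose that $w^\nu:=\psi^\nu(-s_\nu)$ converges to $\xi$ and that $k_D(p,w^\nu)+\log s_\nu$ is bounded below. Then $\psi$ is regular at $\xi$.
\end{lemma}

\begin{proof}
By Lemma \ref{standard}(ii) there is $M$ such that $\delta_D(w^\nu)\le Ms_\nu$. Fix $0<s<\varepsilon/M$. For large $\nu$ we have $k_D(w^\nu,\psi^\nu(-s))\le\log(s/s_\nu)$, so \eqref{iso} and Lemma \ref{standard}(i) give
\[
\|\psi^\nu(-s)-w^\nu\|\le C(Ms)^{1/L},\qquad|\ell_{w^\nu}(\psi^\nu(-s))|\le Ms.
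\]
Since $\partial D$ is $C^1$ near $\xi$, the affine functions $\ell_{w^\nu}$ converge to the coordinate $z_0$. In the limit, $\|\psi(-s)\|\le C(Ms)^{1/L}$ and $|\psi_0(-s)|\le Ms$.
\end{proof}

Taking a constant sequence of maps and $p=\varphi(-1)$, we see that every complex geodesic $\varphi$ with endpoint $\xi$ is regular at $\xi$. The following lemma produces such geodesics from any starting point. It will give both the horofunctions and the Julia lemma.

\begin{lemma}\label{attained}
Let $p\in D$ and let $u\colon D\to\R$ be $1$-Lipschitz for $k_D$. There is a complex geodesic $\varphi$ with $\varphi(-1)=p$ and endpoint $\xi$ such that
\[
\lim_{s\to0^+}\,[u(\varphi(-s))+\log s]=\limsup_{w\to\xi}\,[u(w)-k_D(p,w)].
\]
\end{lemma}

\begin{proof}
Let $\mu\in[-\infty,+\infty)$ be the right-hand side, and choose $w^\nu\to\xi$ realizing it. Then $s_\nu:=e^{-k_D(p,w^\nu)}\to0$. Take complex geodesics with $\varphi^\nu(-1)=p$ and $\varphi^\nu(-s_\nu)=w^\nu$. By Theorem \ref{lempert} and the Ascoli--Arzel\`a theorem, a subsequence converges locally uniformly to a complex geodesic $\varphi$. By Lemma \ref{criterion}, $\varphi$ has endpoint $\xi$. For $s_\nu<s<1$ we have
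\[
u(w^\nu)-k_D(p,w^\nu)\le u(\varphi^\nu(-s))+\log(s/s_\nu)+\log s_\nu,
\]
and hence $\mu\le u(\varphi(-s))+\log s$. On the other hand $\log s=-k_D(p,\varphi(-s))$ and $\varphi(-s)\to\xi$, so the upper limit of $u(\varphi(-s))+\log s$ is at most $\mu$.
\end{proof}

\begin{proposition}\label{poisson}
For every $z\in D$ the limit
\[
b_\xi(z):=\lim_{t\to0^+}t\,e^{k_D(z,-te_0)}
\]
exists. It equals $\varphi_N'(0)$ for every complex geodesic $\varphi$ with $\varphi(-1)=z$ and endpoint $\xi$. Moreover:
\begin{itemize}
\item[(i)] if $\psi$ is regular at $\xi$, then $\lim_{s\to0^+}s\,e^{k_D(z,\psi(-s))}=b_\xi(z)/\psi_N'(0)$;
\item[(ii)] for every $p\in D$ the limit $h_{\xi,p}(z):=\lim_{w\to\xi}[k_D(z,w)-k_D(p,w)]$ exists and equals $\log b_\xi(z)-\log b_\xi(p)$;
\item[(iii)] if $b_\xi(z)<\varepsilon$, then $|z_j|\le Cb_\xi(z)^{1/m_j}$ for all $j$.
\end{itemize}
\end{proposition}

\begin{proof}
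By Lemma \ref{attained} there is a complex geodesic $\varphi$ with $\varphi(-1)=z$ and endpoint $\xi$. For any such $\varphi$, with $\beta=\varphi_N'(0)$, Proposition \ref{slice} gives
\[
k_D(z,-\beta se_0)=k_D(z,\varphi(-s))+o(1)=-\log s+o(1).
\]
So $b_\xi(z)$ exists and equals $\beta$. Applying Proposition \ref{slice} to $\psi$ gives (i).

By Lemma \ref{attained} with $u=k_D(z,\cdot)$, and by (i),
\[
\limsup_{w\to\xi}\,[k_D(z,w)-k_D(p,w)]=\log b_\xi(z)-\log b_\xi(p).
\]
Exchanging $z$ and $p$ shows that the lower limit has the same value, which proves (ii).

For (iii), apply \eqref{aniso} to the pair $(-te_0,z)$ and let $t\to0^+$.
\end{proof}

The function $h_{\xi,p}$ is the {\sl horofunction} centered at $\xi$. Both $h_{\xi,p}$ and $\log b_\xi$ are $1$-Lipschitz for $k_D$. If $\varphi$ is a complex geodesic with $\varphi(-1)=p$ and endpoint $\xi$, then the proposition, applied to the geodesic $\varphi(t\,\cdot)$, gives
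\begin{equation}\label{ongeodesic}
b_\xi(\varphi(-t))=t\,b_\xi(p),\qquad h_{\xi,p}(\varphi(-t))=\log t,\qquad t>0.
\end{equation}

\begin{definition}[\cite{AF}, extending \cite{BPT}]
The {\sl pluricomplex Poisson kernel} is
\[
\Omega_\xi^D(z):=-1\Big/\angle\lim_{\zeta\to1}\langle(\varphi\circ\mathscr C)'(\zeta),v_0\rangle,
\]
where $\varphi$ is a complex geodesic with $\varphi(-1)=z$ and endpoint $\xi$.
\end{definition}

Since $\mathscr C'(1)=1/2$, Proposition \ref{poisson} shows that the kernel is well defined and that
\begin{equation}\label{omega}
\Omega^D_\xi=-2/b_\xi.
\end{equation}
A stronger form of this relation between $\Omega^D_\xi$ and $k_D$ is proved in \cite{ABF}, using the results of \cite{AF}.

\section{\texorpdfstring{$K$-convergence and $K'$-convergence}{K-convergence and K'-convergence}}\label{sec:K}

\begin{definition}
The {\sl $K$-regions} with vertex $\xi$ are the sets
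\[
K_p(\xi,M):=\{z\in D:h_{\xi,p}(z)+k_D(z,p)<2\log M\},\qquad p\in D,\ M>1.
\]
A sequence $z^\nu\to\xi$ {\sl $K$-converges} if it lies in a $K$-region. It {\sl $K'$-converges} if in addition $k_D(z^\nu,\varphi(\H))\to0$, where $\varphi$ is a complex geodesic with endpoint $\xi$. Limits along all such sequences are called {\sl $K$-limits} and {\sl $K'$-limits}. We write $g=O_K(\omega)$ if $g/\omega$ is bounded on each $K$-region, and $g=o_{K'}(\omega)$ if $g/\omega$ has $K'$-limit $0$.
\end{definition}

By Proposition \ref{poisson}(ii) and Lemma \ref{standard}(i), on $K_p(\xi,M)$ we have
\begin{equation}\label{Kb}
b_\xi(z)\le M^2b_\xi(p)\,e^{-k_D(p,z)}\le C\delta_D(z).
\end{equation}
The first inequality and Proposition \ref{poisson}(iii) show that a sequence in a $K$-region which leaves every compact subset of $D$ converges to $\xi$.

Given a sequence $z^\nu\to\xi$ in $D$, set
\begin{equation}\label{rescaledpoints}
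t_\nu:=\delta_D(z^\nu),\qquad x^\nu:=A_{t_\nu}^{-1}z^\nu.
\end{equation}
Call a subsequence {\sl good} if, along it, $(t_\nu)$ is a scaling sequence and $x^\nu$ converges to a point $x$ of the model $D_H$. By \eqref{rdelta} we have $r_{t_\nu}(x^\nu)\le-1$ for large $\nu$. Hence, if $(x^\nu)$ is bounded, every subsequence contains a good one.

We now recover \cite[Theorem 7.9]{AF}. It shows in particular that the two notions of convergence depend neither on $p$ nor on $\varphi$.

\begin{proposition}\label{extrinsic}
Let $z^\nu\to\xi$ be a sequence in $D$.
\begin{itemize}
\item[(i)] It $K$-converges if and only if $(x^\nu)$ is bounded.
\item[(ii)] It $K'$-converges if and only if $(x^\nu)$ is bounded and $x^\nu_j\to0$ for all $j\ge1$.
\end{itemize}
\end{proposition}

\begin{proof}
If the sequence $K$-converges, then $(x^\nu)$ is bounded by \eqref{Kb} and Proposition \ref{poisson}(iii). For the rest of the proof assume that $(x^\nu)$ is bounded. Let $\varphi$ be any complex geodesic with endpoint $\xi$, and put $\beta:=\varphi_N'(0)$. Proposition \ref{slice} and Lemma \ref{model}(i), applied along good subsequences, show that
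\begin{equation}\label{nearray}
k_D(z^\nu,\varphi(-t_\nu))=O(1).
\end{equation}
If $\varphi(-1)=p$, the $2$-Lipschitz function $h_{\xi,p}+k_D(\cdot,p)$ vanishes on $\varphi([-1,0))$ by \eqref{ongeodesic}. So it is bounded on $(z^\nu)$, which proves (i).

For (ii) we may work along a good subsequence, with $x^\nu\to x$. If $\hat x=0$, write $x=(\beta\zeta,0)$ with $\zeta\in\H$. Then $k_D(z^\nu,\varphi(t_\nu\zeta))\to0$ by Proposition \ref{slice} and Lemma \ref{model}(i). Conversely, suppose that $k_D(z^\nu,\varphi(\zeta_\nu))\to0$ for some $\zeta_\nu\in\H$. By \eqref{nearray}, $k_\H(\zeta_\nu/t_\nu,-1)=k_D(\varphi(\zeta_\nu),\varphi(-t_\nu))$ is bounded, so we may assume that $\zeta_\nu/t_\nu\to\zeta\in\H$. Then $A_{t_\nu}^{-1}\varphi(\zeta_\nu)\to(\beta\zeta,0)$ by Proposition \ref{slice}. Since $z^\nu_0=O(t_\nu)$, estimate \eqref{aniso} gives $A_{t_\nu}^{-1}(\varphi(\zeta_\nu)-z^\nu)\to0$. Hence $\hat x=0$.
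\end{proof}

\section{Julia lemma}\label{sec:julia}

The results above also apply to a $\C$-proper convex domain $D'\subset\C^q$ at a point $\eta$ of finite type. We write $b_\eta$ for the corresponding function on $D'$. Observe that a dilation is never zero, since $k_D(p,z)-k_{D'}(p',f(z))\ge-k_{D'}(p',f(p))$.

\begin{proposition}[Julia lemma]\label{julia}
Let $f\colon D\to D'$ be a holomorphic map into a $\C$-proper convex domain, with $\lambda:=\lambda_{\xi,p,p'}<+\infty$. Assume that
\begin{itemize}
\item[(a)] $D'$ is bounded and has finite type, or
\item[(b)] $f$ has a $K$-limit at $\xi$, and this limit is a point of finite type of $\partial D'$.
\end{itemize}
Then $f$ has a $K$-limit $\eta\in\partial D'$ at $\xi$. With $\alpha:=\lambda\,\Omega^D_\xi(p)/\Omega_\eta^{D'}(p')$ we have
\begin{equation}\label{juliaineq}
b_\eta(f(z))\le\alpha\,b_\xi(z),\qquad z\in D.
\end{equation}
Moreover, there is a complex geodesic $\varphi$ with $\varphi(-1)=p$ and endpoint $\xi$ such that $\psi:=f\circ\varphi$ is regular at $\eta$ and $\psi_N'(0)=\alpha\varphi_N'(0)$.
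\end{proposition}

\begin{proof}
Lemma \ref{attained} with $u=k_{D'}(p',f(\cdot))$ provides $\varphi$ such that $\psi=f\circ\varphi$ satisfies
\begin{equation}\label{dilationray}
\lim_{s\to0^+}\,[k_{D'}(p',\psi(-s))+\log s]=-\log\lambda.
\end{equation}
There is a sequence $s_\nu\to0^+$ such that $\psi(-s_\nu)$ converges to a point $\eta\in\partial D'$ of finite type. In case (a) this holds because $\psi(-s)$ leaves every compact subset of $D'$. In case (b) it holds because $\varphi([-1,0))$ lies in $K_p(\xi,M)$ by \eqref{ongeodesic}. By Lemma \ref{criterion}, applied in $D'$ to a constant sequence of maps, $\psi$ is regular at $\eta$.

Comparing \eqref{dilationray} with Proposition \ref{poisson}(i) and using \eqref{omega}, we find
\[
\psi_N'(0)=\lambda\,b_\eta(p')=\alpha\,b_\xi(p)=\alpha\varphi_N'(0).
\]
Next, $k_{D'}(f(z),\psi(-s))\le k_D(z,\varphi(-s))$. Hence Proposition \ref{poisson}(i) gives $b_\eta(f(z))/\psi_N'(0)\le b_\xi(z)/\varphi_N'(0)$, which is \eqref{juliaineq}. Finally, if $z^\nu$ $K$-converges to $\xi$, then $b_\eta(f(z^\nu))\to0$ by \eqref{Kb} and \eqref{juliaineq}. So $f(z^\nu)\to\eta$ by Proposition \ref{poisson}(iii).
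\end{proof}

\section{The Julia--Wolff--Carath\'eodory theorem}

\subsection{Statement of the result}
By case (a) of Proposition \ref{julia}, Theorem \ref{main} is a consequence of the following local theorem, which contains \cite[Theorem 12.1]{AF}.

\begin{theorem}\label{local}
Let $D\subset\C^d$ and $D'\subset\C^q$ be $\C$-proper convex domains, and let $\xi\in\partial D$ and $\eta\in\partial D'$ be points of finite type. Let $f\colon D\to D'$ be holomorphic, with finite dilation and $K$-limit $\eta$ at $\xi$. Then \eqref{OK} and statements {\rm(i)--(iv)} of Theorem \ref{main} hold for all multitype bases at $\xi$ and $\eta$.
\end{theorem}

We use multitype coordinates in both domains, denote by $B_t$ the scaling maps of $D'$ at $\eta$, and set
\[
F^t:=B_t^{-1}\circ f\circ A_t.
\]
The normalized entries of the Jacobian matrix of $f$ are exactly the derivatives of these maps:
\begin{equation}\label{entries}
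\frac{\partial F_i^t}{\partial x_j}(x)=t^{\frac1{m_j}-\frac1{n_i}}\,\langle df_{A_tx}(v_j),u_i\rangle.
\end{equation}
Let $\alpha$, $\varphi$ and $\psi=f\circ\varphi$ be given by Proposition \ref{julia}, and put $\beta:=\varphi_N'(0)$.

\subsection{First step: the rescaled maps form a normal family}
Let $(t_\nu)$ be a scaling sequence for $D$ with model $D_H$, and let $E\subset D_H$ be compact. By Proposition \ref{slice} and Lemma \ref{model}(i), the distance $k_D(A_{t_\nu}x,\varphi(-t_\nu))$ is bounded uniformly for $x\in E$ and $\nu$ large. Since $\log b_\xi$ is $1$-Lipschitz, \eqref{ongeodesic} and \eqref{juliaineq} give
\[
b_\eta(f(A_{t_\nu}x))\le\alpha\,b_\xi(A_{t_\nu}x)\le Ct_\nu,\qquad x\in E.
\]
By Proposition \ref{poisson}(iii) in $D'$, the maps $F^{t_\nu}$ are uniformly bounded on $E$ for large $\nu$. By Montel's theorem a subsequence converges locally uniformly, together with its derivatives, to a holomorphic map $F\colon D_H\to\C^q$. Clearly $\Re F_0\le0$.

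\subsection{Second step: the limit maps along the normal slice}
We claim that every such limit satisfies, for all $\zeta\in\H$,
\begin{equation}\label{jet}
F(\zeta,0)=(\alpha\zeta,0),\qquad\frac{\partial F_0}{\partial x_j}(\zeta,0)=0\quad(j\ge1).
\end{equation}
Indeed, $F^t(A_t^{-1}\varphi(t\zeta))=B_t^{-1}\psi(t\zeta)$. Applying Proposition \ref{slice} to both $\varphi$ and $\psi$ gives $F(\beta\zeta,0)=(\alpha\beta\zeta,0)$, which is the first identity.

Now fix $j\ge1$. By \eqref{Hbound} the disc $(\zeta,0)+R\,\D e_j$ lies in $D_H$ for $R=c|\Re\zeta|^{1/m_j}$. The Schwarz lemma for $F_0$ on this disc yields
\[
\Bigl|\frac{\partial F_0}{\partial x_j}(\zeta,0)\Bigr|\le\frac{2|\Re F_0(\zeta,0)|}R=C|\Re\zeta|^{1-1/m_j}.
\]
So the holomorphic function $\zeta\mapsto\frac{\partial F_0}{\partial x_j}(\zeta,0)$ tends to $0$ at every point of the imaginary axis. By the reflection principle it vanishes identically, and \eqref{jet} is proved.

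\subsection{Third step: proof of Theorem \ref{local}}
Let $(z^\nu)$ $K$-converge to $\xi$, and define $t_\nu$ and $x^\nu$ by \eqref{rescaledpoints}. By Proposition \ref{extrinsic}(i) and the first step, every subsequence contains a good subsequence along which $x^\nu\to x\in D_H$ and $F^{t_\nu}\to F$. Along it, \eqref{entries} gives
\begin{equation}\label{final}
\delta_D(z^\nu)^{\frac1{m_j}-\frac1{n_i}}\,\langle df_{z^\nu}(v_j),u_i\rangle\longrightarrow\frac{\partial F_i}{\partial x_j}(x).
\end{equation}

Suppose that \eqref{OK} fails. Then the left-hand side of \eqref{final} tends to infinity along some sequence in a $K$-region. This sequence leaves every compact subset of $D$, so it $K$-converges to $\xi$, as noted after \eqref{Kb}. This contradicts \eqref{final}. Hence \eqref{OK} holds, and (iv) follows by expanding the determinant.

If $(z^\nu)$ $K'$-converges, then $x\in\H\times\{0\}$ by Proposition \ref{extrinsic}(ii). By \eqref{jet} the limit in \eqref{final} equals $\alpha$ when $i=j=0$, and it equals $0$ when exactly one of $i$ and $j$ is zero. These values do not depend on the subsequence, so (i), (ii) and (iii) follow. \qed

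\end{document}
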